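# Stability of supersonic solitons in coupled one-dimensional condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two tunnel-coupled condensates with unequal sound velocities carry exact phase solitons in two velocity bands, one of which lies above the speed of sound. We study which of these solitons are spectrally stable. For all parameters, the supersonic band is unstable near both ends: through a real eigenvalue below an explicit velocity $c_0$, and through an oscillatory mode near the top. When the slower condensate is much more weakly interacting, we classify the whole band. A supersonic soliton is then stable if and only if $c_0\le c\le c_1$, where $c_1$ is given at leading order by an elementary transcendental equation. Stable supersonic solitons therefore exist in this model, and the usual momentum-slope criterion does not suffice to identify them.

---

The relative phase of two identical tunnel-coupled condensates obeys the sine-Gordon equation. Its kinks are Lorentz boosts of a static profile, so they are subsonic and all share the same stability. For unequal condensates this symmetry is lost. Rao, Lin, He, Guo and Gong [1] derived the resulting coupled sine-Gordon equations and obtained exact solitons and their energy densities. They proposed observing these solutions, but did not examine their stability.

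The same equations describe two coupled chains of particles [2–4], where the exact kinks, including the supersonic ones, were already known (see also Ref. [5]). The closest stability results concern weakly nonlinear wave trains of this model [6], and fluxons in coupled Josephson junctions, a different system with two characteristic velocities [7]. We know of no stability theorem for the supersonic kinks. The difficulty is that they can emit sound of negative energy, so no energy-minimization argument applies.

In this work we locate the unstable eigenvalues of these kinks. Our Evans function and its relation to the momentum slope follow the approach of Pego and Weinstein [8]. The idea that a mode can detach from a band edge, and may then become unstable, comes from Refs. [9–11]. The new ingredients are an exact identity for the Evans function and estimates that remain uniform up to the lower threshold and up to the top of the band. Together they exclude all other eigenvalues.

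We use the model of Ref. [1], with Luttinger parameters $K_i$, velocities $u_1<u_2$, interaction strengths $U_i$ and coupling $g$. We shift $\theta_1$ by $\pi$, so that $\varphi=\theta_1-\theta_2$ vanishes in the ground state. Measuring velocity in units of $u_2$ and time in units of $\sqrt{K_2/(gu_2)}$ gives

$$
\partial_t^2\theta_1-u^2\partial_x^2\theta_1=-\varepsilon\sin\varphi,\qquad
\partial_t^2\theta_2-\partial_x^2\theta_2=\sin\varphi, \tag{1}
$$

with $u=u_1/u_2<1$ and $\varepsilon=K_2u_1/(K_1u_2)=U_1/U_2$. The long-wave sound speed of the coupled system is

$$v=\sqrt{\frac{u^2+\varepsilon}{1+\varepsilon}}\in(u,1).$$

We call a wave of velocity $c\ge0$ *stable* if the linearized equations have no solution $e^{\lambda t}\eta(x-ct)$ with $\operatorname{Re}\lambda>0$ and $0\neq\eta\in H^2(\mathbb R)^2$.

**(I) *The two soliton bands.*** Put $a_1=(u^2-c^2)/\varepsilon$ and $a_2=1-c^2$. A traveling wave satisfies $(a_1\theta_1+a_2\theta_2)''=0$ and $a\varphi''=\sin\varphi$, where

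$$
a=\frac{a_1a_2}{a_1+a_2}=\frac{(1-c^2)(c^2-u^2)}{(1+\varepsilon)(c^2-v^2)}. \tag{2}
$$

Without background flow, the coherent and incoherent solitons of Ref. [1] thus form a single family. For $a<0$ they sit on the potential maximum $\varphi=\pi$, which is itself unstable. For $a>0$ they are, up to symmetries,

$$
\varphi=4\arctan e^X,\qquad \theta_1=\frac{a}{a_1}\varphi,\qquad \theta_2=-\frac{a}{a_2}\varphi,\qquad X=\frac{x-ct}{\sqrt a}. \tag{3}
$$

There is a slow band $0\le c<u$ and a fast band $v<c<1$.

The conserved energy $E$ and momentum $P=-\int(\theta_{1t}\theta_{1x}/\varepsilon+\theta_{2t}\theta_{2x})\,dx$ satisfy

$$
E-cP=\int\Big[\frac{(\theta_{1t}+c\theta_{1x})^2}{2\varepsilon}+\frac{(\theta_{2t}+c\theta_{2x})^2}{2}+\frac{(a_1\theta_{1x}+a_2\theta_{2x})^2}{2(a_1+a_2)}+\frac a2\varphi_x^2+1-\cos\varphi\Big]dx. \tag{4}
$$

On the kink, $E-cP=8\sqrt a$ and $P=-8\,\partial_c\sqrt a$.

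In the slow band the standard energy argument works. The second variation of Eq. (4) is conserved, and it is nonnegative because $-\partial_X^2+1-2\operatorname{sech}^2X\ge0$. It must vanish on a growing mode, and its first two terms then force $\eta=0$. So every slow kink is stable. In the fast band $a_1+a_2<0$, and this argument fails.

**(II) *Real instability of fast solitons.*** For $v<c<1$, let $y$, $w$, $w_*$ be the inverse hyperbolic tangents of $c$, $u$, $v$. Define

$$
p_{1,2}=\coth(y\pm w),\qquad q_{1,2}=\coth(y\pm w_*),\qquad \delta=\frac{\varepsilon(1-c^2)}{c^2-u^2}\in(0,1), \tag{5}
$$

so that $1<q_1<p_1<p_2<q_2$. (This $\delta$ is not the parameter so named in Ref. [1].) Set

$$
\rho=\tfrac12(q_1+q_2-p_1-p_2)=2\sum_{n\ge1}(\cosh 2nw_*-\cosh 2nw)\,e^{-2ny},\qquad N=1-\rho^2+\partial_y\rho. \tag{6}
$$

Equation (2) gives $\partial_y\ln\sqrt a=-(c+\rho)$, and hence

$$\frac{dP}{dc}=\frac{8\sqrt a\,N}{(1-c^2)^2}.$$

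All coefficients of the series (6) are positive. Therefore $N$ increases strictly from $-\infty$ to $1$ across the band, and it has a unique zero $c_0$.

**Theorem 1.** *For every $u\in(0,1)$ and $\varepsilon>0$, a kink with $v<c<c_0$ has a real eigenvalue $\lambda>0$.*

The proof is in S-III.

**(III) *Oscillatory instability and the stable window.*** Define

$$R(q)=\frac{q^2-1}{\sinh(\pi q/2)}.$$

We show in S-V that the equation

$$
R\Big(\frac{1-cu}{c-u}\Big)=R\Big(\frac{1+cu}{c+u}\Big) \tag{7}
$$

has exactly one root $c_*\in(u,1)$.

**Theorem 2.** *Fix $u\in(0,1)$.*

*(a) For every $\varepsilon>0$, a kink with $c$ sufficiently close to $1$ has exactly two unstable eigenvalues. They form a non-real conjugate pair.*

*(b) There is $\varepsilon_0(u)>0$ such that, for $0<\varepsilon<\varepsilon_0$, there is a velocity $c_1\in(c_0,1)$ with the following property. A fast kink is stable if and only if $c_0\le c\le c_1$. For $c_1<c<1$ it has exactly one conjugate pair of unstable eigenvalues. As $\varepsilon\to0$,*

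$$
c_0=u+(1-u^2)\Big(\frac{\varepsilon}{2u}\Big)^{1/3}+O(\varepsilon^{2/3}),\qquad c_1=c_*+O(\varepsilon). \tag{8}
$$

The proof is in S-IV and S-V. It also gives the growth rate. Write $\lambda=(1-c^2)\Lambda/\sqrt a$, and let $h[q_1,q_2]=(h(q_2)-h(q_1))/(q_2-q_1)$ for any function $h$. The unstable pair has $\Lambda=\pm i+O(\delta)$ and

$$
\operatorname{Re}\Lambda=\frac{\pi^2\delta^2}{8}\big(\Phi[q_1,q_2]+O(\mu)\big)\big(R^2[q_1,q_2]+O(\mu)\big),\qquad \mu=\delta\,\frac{q_2-1}{q_2}, \tag{9}
$$

where $\Phi$ is the increasing function defined in Eq. (S12).

Equation (9) has a simple interpretation. The asymmetry creates an internal mode at the edge of the gapped branch, and this mode radiates two sound waves with strengths $R^2(q_1)$ and $R^2(q_2)$. The second wave runs forward but is overtaken by the kink, so its energy is negative in the kink frame. The mode grows when this wave dominates.

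**(IV) *Experimental signatures.*** By Eq. (3), the phase jumps of the two condensates have opposite signs for a slow kink and the same sign for a fast kink. In the fast band their ratio is $\delta$, so the expansion parameter can be read off the phase profiles.

The regime of Theorem 2(b) corresponds to $U_1\ll U_2$ with density ratio $n_1^0/n_2^0=u^2/\varepsilon$. For $u=1/2$, both sides of Eq. (7) are close to $0.0968$ at $c=0.69$. The stable window for small $\varepsilon$ is then approximately

$$0.5+0.75\,\varepsilon^{1/3}\le c\le0.69 .$$

Below the window a perturbation grows without oscillating. Above it, a perturbation grows while oscillating at a frequency close to $\sqrt{1-c^2}$ in the comoving frame.

In summary, the exact solitons of Eq. (1) are stable in the slow band and unstable near both ends of the fast band. For small $U_1/U_2$ the fast band contains exactly one stable interval. These results concern spectral stability within Eq. (1), which omits quantum pressure. We have not estimated $\varepsilon_0$. The middle of the fast band at larger $\varepsilon$, and nonlinear stability inside the window, remain open.

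---

# Supplemental Material

## S-I. Linearized problem and Evans function

Let $T=(t-cx)/\sqrt a$, and consider perturbations $e^{\Lambda T}\eta_j(X)$ of a fast kink with $\operatorname{Re}\Lambda>0$. In the comoving frame their exponent is $\lambda=(1-c^2)\Lambda/\sqrt a$ and their profile is $e^{-c\Lambda X}\eta_j$. Put $\sigma=1/(1-\delta)$ and

$$
W=\Lambda^2-\nu^2,\qquad B=(p_1\Lambda-\nu)(p_2\Lambda-\nu),\qquad Q=\sigma(B+\delta W)=(q_1\Lambda-\nu)(q_2\Lambda-\nu).
$$

With $\psi=\eta_1-\eta_2$, $V=1-2\operatorname{sech}^2X$ and $\partial=\partial_X$, the linearized equations are

$$B(\partial)\eta_1=-\sigma\delta V\psi,\qquad W(\partial)\eta_2=\sigma V\psi .$$

They imply

$$
\Pi(\partial)\psi=2Q(\partial)(\operatorname{sech}^2X\,\psi),\qquad \Pi=WB+Q=(W+\sigma)(B+\sigma\delta)-\sigma^2\delta. \tag{S1}
$$

Conversely, $\psi$ determines $\eta_1$ and $\eta_2$, because $W$ and $B$ do not vanish on the line $\operatorname{Re}\nu=c\operatorname{Re}\Lambda$.

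Let $H=\Pi/Q$ and $G=1/H$. Then

$$
H=1+(1-\delta)W-\frac{\delta W^2}{Q}=1+N\Lambda^2-(\nu+\rho\Lambda)^2+\sum_{j=1,2}\frac{\Lambda^3b_j}{q_j\Lambda-\nu},\qquad b_j=(-1)^j\,\frac{\delta(q_j^2-1)^2}{q_2-q_1}. \tag{S2}
$$

The residues follow from the first form. The polynomial part follows from $H=1+WB/Q$ and the large-$\nu$ expansion

$$\ln(B/Q)=2\rho\,\frac{\Lambda}{\nu}-(\partial_y\rho)\frac{\Lambda^2}{\nu^2}+\dots$$

Comparing the polynomial parts of the two forms in Eq. (S2) gives

$$
2\rho=\delta(q_1+q_2),\qquad \delta(q_1^2+q_1q_2+q_2^2-1)=1+\rho^2-N. \tag{S3}
$$

**Roots of $\Pi$.** There is no root with $|\operatorname{Re}\nu|<\operatorname{Re}\Lambda$. Indeed, in this strip every term on the right of

$$
\frac{(\Lambda-c\nu)\Pi}{WB}=\Lambda-c\nu+\frac\sigma2\Big[\frac{1+c}{\Lambda+\nu}+\frac{1-c}{\Lambda-\nu}\Big]+\frac{\sigma\delta}2\Big[\frac{c+u}{p_2\Lambda-\nu}+\frac{c-u}{p_1\Lambda-\nu}\Big]
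$$

has positive real part. In particular, there is no essential spectrum in $\operatorname{Re}\lambda>0$.

Now decrease $\delta$ to zero at fixed $p_j$. The roots become $\pm\sqrt{1+\Lambda^2}$ and $p_j\Lambda$. Hence $\Pi$ has one simple root $\nu_0$ with $\operatorname{Re}\nu_0\le-\operatorname{Re}\Lambda$, and three roots with real part at least $\operatorname{Re}\Lambda$. We define $2\zeta=\partial_\nu H(\nu_0)$, which is finite and nonzero.

**Evans function.** Let $Y^k=e^{-X/2}H^k(\mathbb R)$ and $Y=Y^0$. On these spaces $h(\partial)$ is the Fourier multiplier with symbol $h(s)$ on the line $\operatorname{Re}s=-1/2$.

All poles of $G(\nu_0+s)$ lie to the right of this line. Therefore

$$G(\nu_0+\partial)h(X)=\int_0^\infty k(t)\,h(X+t)\,dt,$$

where $k(t)$ equals $-1/(2\zeta)$ plus exponentially decaying terms. Consider the Volterra equation

$$
f=1+G(\nu_0+\partial)(2\operatorname{sech}^2X\,f). \tag{S4}
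$$

The operator on the right is compact on $Y$, and Gronwall's inequality excludes a nonzero homogeneous solution. So there is a unique solution with $f-1\in Y$. It is bounded and depends continuously on $\Lambda$. Define

$$
D=2\zeta-2\int\operatorname{sech}^2X\,f\,dX=2\zeta f(-\infty). \tag{S5}
$$

Equation (S1) is a fourth-order ordinary differential equation whose coefficients converge exponentially, so its solutions at $\pm\infty$ have the exponents of $\Pi$. The solutions admissible at $+\infty$ are the multiples of $e^{\nu_0X}f$. This solution is admissible at $-\infty$ exactly when it has no component along $e^{\nu_0X}$ there. Thus **$\Lambda$ is an unstable eigenvalue if and only if $D(\Lambda)=0$.**

For comparison we use the sine-Gordon symbol $G_z(s)=1/(2zs-s^2)$. For this symbol Eq. (S4) has the solution

$$f_z=\frac{z+\tanh X}{z+1}.$$

The inverse of $1-2G_z(\partial)\operatorname{sech}^2X$ on $Y$ is bounded uniformly for $\operatorname{Re}z\ge-1/8$. It exists by the same Volterra argument, it is continuous in $z$, and $\|G_z(\partial)\|\to0$ as $z\to\infty$.

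## S-II. A perturbation formula

Put $d_j=q_j\Lambda-\nu_0$ and $\gamma_j=\Lambda^3b_j/d_j^2$. Equation (S2) gives, exactly,

$$
H(\nu_0+s)=2\zeta s-s^2+s^2m(s),\qquad m(s)=\sum_j\frac{\gamma_j}{d_j-s}.
$$

We need the autocorrelation

$$S(t)=\int\operatorname{sech}^2X\operatorname{sech}^2(X+t)\,dX=2(t\coth t)''$$

and its Laplace transform

$$
\hat S(d)=\int_0^\infty e^{-dt}S(t)\,dt=2-2d+4d^2\sum_{n\ge1}\frac1{(d+2n)^2}. \tag{S6}
$$

Integration by parts gives $\hat S=O((1+|d|)^{-1})$ and $\hat S'=O((1+|d|)^{-2})$ for $\operatorname{Re}d\ge-1$.

**Lemma 1.** *Suppose that $|\zeta|\le2$, that $\operatorname{Re}\zeta\ge-1/8$ and $\operatorname{Re}d_j\ge-1/8$, and that $\sum_j|\gamma_j|$ is sufficiently small. Then $D$ is defined and analytic in $(\zeta,\gamma_j,d_j)$. With $M=\sum_j|\gamma_j|/(1+|d_j|)$,*

$$
(1+\zeta)D=2\zeta(\zeta-1)+\frac1{1+\zeta}\sum_j\gamma_j\hat S(d_j)+O(M^2). \tag{S7}
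$$

*Proof.* The equation for $f$ is

$$
\big[2\zeta\partial-\partial^2-2\operatorname{sech}^2X+m(\partial)\partial^2\big]f=0,\qquad f-1\in Y^2. \tag{S8}
$$

For $m=0$ the operator is uniformly invertible from $Y^2$ to $Y$, by S-I. On the line $\operatorname{Re}s=-1/2$ we have both $|m|\le C\sum_j|\gamma_j|$ and $|m|\le CM(1+|s|)$. The first bound gives unique solvability and analyticity by a Neumann series. The second gives $\|f-f_\zeta\|_{Y^2}\le CM$, because $f_\zeta''\in Y^1$.

Multiply Eq. (S8) by $1+\tanh X$ and integrate by parts. The only boundary term is $4\zeta$, from $X=+\infty$. We obtain

$$4\zeta-2(1+\zeta)\int\operatorname{sech}^2X\,f=\int\operatorname{sech}^2X\;m(\partial)f' .$$

By Eq. (S5), this is the exact identity

$$
(1+\zeta)D=2\zeta(\zeta-1)+\int\operatorname{sech}^2X\;m(\partial)f'\,dX .
$$

Replacing $f'$ by $f_\zeta'=\operatorname{sech}^2X/(1+\zeta)$ costs at most $CM\|f-f_\zeta\|_{Y^2}\le CM^2$. Finally, $(d-\partial)^{-1}h=\int_0^\infty e^{-dt}h(X+t)\,dt$, which gives Eq. (S7). ∎

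## S-III. Low frequencies and proof of Theorem 1

Let $\operatorname{Re}\Lambda>0$ and let $|\Lambda|$ be small, with $N$, $\rho$ and $\Lambda b_j$ bounded. Then $\beta_j=\Lambda^3b_j$ is $O(\Lambda^2)$. Equation (S2) yields

$$
\nu_0+\rho\Lambda=-\Big(1+N\Lambda^2+\sum_j\frac{\beta_j}{d_j}\Big)^{1/2},\qquad d_j=1+(q_j+\rho)\Lambda+O(\Lambda^2),
$$

$$
\zeta=1+\frac{N\Lambda^2}2+\frac12\sum_j\beta_j\Big(\frac1{d_j}+\frac1{d_j^2}\Big)+O(\Lambda^4).
$$

By Eq. (S6), $1/d+1/d^2+\hat S(d)/(2d^2)=J(d-1)$, where

$$
J(s)=2\sum_{n\ge0}\frac1{(s+2n+1)^2}=\int_0^\infty\frac{t\,e^{-st}}{\sinh t}\,dt .
$$

Lemma 1 therefore gives

$$
(1+\zeta)D=N\Lambda^2+\Lambda^3\sum_jb_j\,J\big((q_j+\rho)\Lambda\big)+O(\Lambda^4). \tag{S9}
$$

On $\operatorname{Re}s\ge0$, both $J$ and $sJ$ are bounded. Also $\operatorname{Re}J>0$ there, since $\operatorname{Re}J(ik)=(\pi^2/4)\operatorname{sech}^2(\pi k/2)$.

We record one more identity. Writing $z=-\nu_0$ and using Eq. (S1), we find at $\nu=\nu_0$

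$$
z^2=\Lambda^2+\sigma-\frac{\sigma^2\delta}{B+\sigma\delta},\qquad 2\zeta=\frac{2z(B+\sigma\delta)^2}{\sigma B^2}+\frac{\sigma\delta\,\partial_\nu B}{B^2}. \tag{S10}
$$

*Proof of Theorem 1.* Fix the parameters, with $N<0$. The function $D$ is real and continuous for real $\Lambda>0$. By Eq. (S9) it is negative for small $\Lambda$.

As $\Lambda\to+\infty$, Eq. (S10) gives $z=\Lambda+o(1)$ and $\zeta\sim\Lambda/\sigma$. On the line $\operatorname{Re}(\nu-\nu_0)=-1/2$ we then have $|W|\ge\Lambda/C$ and $|B|\ge\Lambda^2/C$, so $G\to0$ uniformly. Hence $f-1\to0$ in $Y$ and $D\to+\infty$. Thus $D$ has a positive zero. ∎

## S-IV. Location of all unstable eigenvalues

Throughout this section $N\ge0$ and $\delta$ is sufficiently small. All constants depend only on $u$.

By Eq. (6), $\rho\le1$ and $N\le1$. Also

$$q_1\le\frac1u,\qquad \frac{q_2-1}{q_1-1}\ge e^{4w},$$

so $q_2-q_1\ge(q_2-1)/C$. With Eq. (S3), and $\mu$ as in Eq. (9), we obtain

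$$
\delta q_2^2\le2,\qquad N\ge1-3\delta q_2^2,\qquad \sum_j\frac{|b_j|}{q_j^3}\le C\mu\le C\delta. \tag{S11}
$$

**Step 1: every zero has $|\Lambda|^2\le C\delta$ or $|\Lambda\mp i|\le C\delta$.**

Let $z_0=\sqrt{1+\Lambda^2}$ with $\operatorname{Re}z_0>0$. Then $\operatorname{Re}(z_0\bar\Lambda)\ge0$ and $(z_0+\Lambda)(z_0-\Lambda)=1$. Hence $|z_0+p_j\Lambda|\ge|z_0+\Lambda|\ge1$.

Increase $\delta$ from zero at fixed $\Lambda$ and $p_j$, starting from $z=z_0$. As long as $|z-z_0|\le1/4$, we have $|z+p_j\Lambda|\ge3/4$, and Eq. (S10) gives $|z^2-z_0^2|\le C\delta$. Each connected component of the set defined by this last inequality has diameter $O(\sqrt\delta)$. So $|z-z_0|$ never reaches $1/4$, and Eq. (S10) gives

$$
z^2=1+\Lambda^2+O(\delta),\qquad \zeta=z+O\big(\delta(1+|z|)\big).
$$

On the line $\nu=-z+s$ with $\operatorname{Re}s=-1/2$, we have

$$|B|\ge\tfrac14,\qquad |2zs-s^2|\ge\tfrac14,\qquad W+\sigma=2zs-s^2+O(\delta).$$

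The identity

$$
G=\frac{\sigma}{W+\sigma}+\frac{\sigma\delta\,\omega^2}{B+\sigma\delta\,\omega},\qquad \omega=\frac W{W+\sigma},
$$

then shows that $G(\nu_0+s)=G_z(s)+O(\delta)$ on this line, uniformly in $\Lambda$. Hence $\|f-f_z\|_Y=O(\delta)$, and

$$
D=\frac{2z(z-1)}{z+1}+O\big(\delta(1+|z|)\big).
$$

A zero therefore has $z=1+O(\delta)$ or $z=O(\delta)$, which proves the claim. In the second case $\nu_0$ and $\zeta$ are also $O(\delta)$.

**Step 2: there is no zero with $|\Lambda|^2\le C\delta$.**

Here $|\Lambda b_j|\le C\delta^{3/2}q_2^3\le C$, so Eq. (S9) holds uniformly. Suppose $D=0$.

Since $sJ(s)$ is bounded, Eqs. (S9) and (S11) give $N\le C\delta q_2^2$. Together with $N\ge1-3\delta q_2^2$, this forces $\delta q_2^2\ge1/C$. Thus $q_2$ is large, $b_2\ge q_2/C$ and $|b_1|\le C$.

Moreover $(q_2+\rho)\Lambda$ stays bounded, so $\operatorname{Re}J((q_2+\rho)\Lambda)\ge1/C$. Divide Eq. (S9) by $\Lambda^3$ and take real parts. Since $\operatorname{Re}(N/\Lambda)\ge0$, we get $0\ge q_2/C-C$. This is impossible for small $\delta$.

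**Step 3: the band edge.**

By conjugation it suffices to treat $\Lambda$ near $i$. For $|\nu|\le1/4$ and $|\Lambda-i|\le1/4$ we have $|Q|\ge1/4$. The first form of Eq. (S2) then gives $H=1+\Lambda^2-\nu^2+O(\delta)$, uniformly.

By the implicit function theorem, the equations $H=0$ and $\partial_\nu H=2\zeta$ have a unique local solution. It is analytic in $\zeta$ on a fixed small disc, with

$$
\nu_0=-\zeta+O(\delta),\qquad \Lambda=i\sqrt{1-\zeta^2}+O(\delta).
$$

Differentiating $H=0$ gives $\Lambda'(0)=0$. The symmetry $H(-\bar\nu,-\bar\Lambda)=\overline{H(\nu,\Lambda)}$ shows that $\nu_0$ and $\Lambda$ are imaginary whenever $\zeta$ is. Their Taylor series therefore give

$$
\operatorname{Re}\nu_0=-\big(1+O(\delta+|\zeta|)\big)\operatorname{Re}\zeta,
$$

$$
\operatorname{Re}\Lambda=\chi\operatorname{Re}\zeta,\qquad \chi=(1+O(\delta))\operatorname{Im}\zeta+O(|\zeta|^2),
$$

where $\chi$ is real-analytic. A zero of $D$ in this disc is an unstable eigenvalue exactly when $\operatorname{Re}\Lambda>0$ and $\operatorname{Re}\nu_0<0$. Equivalently, $\operatorname{Re}\zeta>0$ and $\chi>0$.

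Take $|\zeta|\le K\delta$, with $K$ large and fixed. Then

$$d_j=iq_j(1+O(\delta)),\qquad \gamma_j=\frac{ib_j}{q_j^2}(1+O(\delta)).$$

By Eq. (S11), $\operatorname{Re}d_j=O(\sqrt\delta)$, $\sum_j|\gamma_j|=O(\sqrt\delta)$ and $M=O(\mu)$. So Lemma 1 applies. Comparing Eq. (S7) with $-2\zeta$, Rouché's theorem gives exactly one zero in $|\zeta|<K\delta$. It satisfies

$$
\zeta=\frac i2\sum_j\frac{b_j}{q_j^2}\,\hat S(iq_j)+O(\delta\mu).
$$

The Fourier transform of $\operatorname{sech}^2X$ is $\pi q/\sinh(\pi q/2)$, so

$$\int_0^\infty S(t)\cos qt\,dt=\frac{\pi^2q^2}{2\sinh^2(\pi q/2)}.$$

Define

$$
\Phi(q)=\frac{(q^2-1)^2}{q^2}\int_0^\infty S(t)\sin qt\,dt . \tag{S12}
$$

Then the zero obeys

$$
\operatorname{Re}\zeta=\frac\delta2\big(\Phi[q_1,q_2]+O(\mu)\big),\qquad \chi=\frac{\pi^2\delta}4\big(R^2[q_1,q_2]+O(\mu)\big). \tag{S13}
$$

To summarize, the kink has exactly one unstable conjugate pair if both quantities in Eq. (S13) are positive, and it is stable otherwise. Their product gives Eq. (9).

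## S-V. Signs and proof of Theorem 2

**Lemma 2.** *The function $q^2\int_0^\infty S(t)\sin qt\,dt$ is positive and strictly increasing for $q>0$. Consequently $\Phi$ is strictly increasing for $q>1$.*

*Proof.* The Fourier transform of $S$ is $4\prod_{n\ge1}(1+k^2/4n^2)^{-2}$, which is completely monotone in $k^2$. By Bernstein's theorem it equals $\int e^{-\tau k^2}d\varpi(\tau)$ for a positive measure $\varpi$ on $(0,\infty)$. Hence

$$
\int_0^\infty S(t)\sin qt\,dt=\frac1{\sqrt\pi}\int F(q\sqrt\tau)\,d\varpi(\tau),\qquad F(x)=e^{-x^2}\int_0^xe^{t^2}dt .
$$

It suffices to show that $(x^2F)'=x[x-2(x^2-1)F]$ is positive. This is clear for $0<x\le1$. For $x>1$, put

$$h(x)=e^{x^2}\Big[\frac{x}{2(x^2-1)}-F(x)\Big].$$

Then $h'=e^{x^2}(x^2-3)/[2(x^2-1)^2]$, so $h$ is smallest at $x=\sqrt3$. There

$$
\frac{h(\sqrt3)}{\sqrt3}=\frac{e^3}4-\sum_{n\ge0}\frac{3^n}{n!\,(2n+1)}\ge\frac{e^3}4-2.9-\frac{e^3-8.5}7>0 .
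$$

The statement about $\Phi$ follows because $(1-q^{-2})^2$ is increasing for $q>1$. ∎

**Lemma 3.** *As a function of $c\in(u,1)$, $R(p_2)-R(p_1)$ has a single zero $c_*$. The zero is simple, and the function is negative below it and positive above it.*

*Proof.* For $q>1$,

$$
(\ln R)''=-\frac{2(q^2+1)}{(q^2-1)^2}+\frac{\pi^2}{4\sinh^2(\pi q/2)}<-\frac2{q^2}+\frac1{q^2}<0 .
$$

Since $R$ vanishes at $1$ and at $\infty$, it has a single maximum. The difference $R(p_2)-R(p_1)$ is negative as $c\to u$, where $p_2\to\infty$. It is positive as $c\to1$, where both $p_j\to1$.

At any zero, $R'(p_1)>0>R'(p_2)$. Both $p_j$ decrease with $c$, so the derivative of the difference is strictly positive there. The zero is therefore unique and simple. ∎

*Proof of Theorem 2.* Choose a small $r>0$, depending only on $u$. For $N\ge0$ and small $\delta$, we determine the signs in Eq. (S13) in three ranges.

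(i) *The range $q_2\le1+r$.* On $[1,1+r]$, both $\Phi'$ and $(R^2)'$ are at least $(q-1)/C$. Both divided differences are therefore at least $(q_2-1)/(2C)$, whereas $\mu\le\delta(q_2-1)$. So $\operatorname{Re}\zeta>0$ and $\chi>0$.

For any fixed $\varepsilon$, we have $\delta\to0$, $N\to1$ and $q_2\to1$ as $c\to1$. This proves part (a).

For part (b), note that $\delta\le\varepsilon p_1p_2\le\varepsilon q_2/u$. With $\delta q_2^2\le2$, this gives

$$\delta^3\le 2\varepsilon^2/u^2\qquad\text{for all } c\in[c_0,1).$$

So for small $\varepsilon$, S-IV applies on this entire interval, including its endpoint $c_0$.

(ii) *The range $q_2\ge1/r$.* For $\varepsilon\le1$, $q_1$ stays in a compact subset of $(1,\infty)$. Hence $R^2[q_1,q_2]\le-1/(Cq_2)$. The error satisfies $\mu\le\delta\le\sqrt{2\delta}/q_2$, so $\chi<0$ and the kink is stable.

(iii) *The remaining velocities.* For small $\varepsilon$, these lie in a fixed compact interval $I\subset(u,1)$, which we take to contain $c_*$ in its interior. By Lemma 1 and the implicit function theorem, the zero $\zeta$ is real-analytic in $(\varepsilon,c)$ near $\{0\}\times I$. It vanishes at $\varepsilon=0$.

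Hence $\operatorname{Re}\zeta/\delta$ and $\chi/\delta$ are smooth up to $\varepsilon=0$, with limits

$$\tfrac12\,\Phi[p_1,p_2]\qquad\text{and}\qquad\tfrac{\pi^2}{4}\,R^2[p_1,p_2].$$

By Lemma 2, $\operatorname{Re}\zeta>0$ on $I$. By Lemma 3, $\chi$ has exactly one zero $c_1=c_*+O(\varepsilon)$ in $I$, and it passes there from negative to positive.

The three ranges show that the kink is stable for $c_0\le c\le c_1$ and has one unstable pair for $c_1<c<1$. Theorem 1 covers $v<c<c_0$.

It remains to find $c_0$. At $N=0$, Eq. (S3) gives $\delta q_2^2=1+O(\sqrt\delta)$, and $\delta=O(\varepsilon^{2/3})$. Thus $q_2\to\infty$ and $c_0\to u$. Since $v-u=O(\varepsilon)$, Eq. (5) gives, up to relative errors $O(\sqrt\delta)$,

$$
\delta=\frac{\varepsilon(1-u^2)}{2u(c_0-u)},\qquad q_2=\frac{1-u^2}{c_0-u}.
$$

Substituting these into $\delta q_2^2=1+O(\sqrt\delta)$ yields Eq. (8). ∎
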